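\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Da}{\mathcal{D}_t^{\alpha}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complete monotonicity-preserving schemes of infinite order for nonlinear time-fractional evolutionary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a classical time derivative, linear schemes that preserve positivity or contractivity for every step size are at most first-order accurate. We prove that no such barrier exists for the Caputo derivative $\Da$ of any order $\alpha\in(0,1)$. An explicit complete monotonicity-preserving ($\CM$-preserving) scheme is constructed whose consistency error on a mesh of width $h$ is $O(\exp(-ch^{-1/2}))$; in this class only the constant $c$ can be improved. Its weights are then transferred to geometric meshes $t_n=t_*e^{n\kappa}$, where the comparison principle, contractivity and an energy law still hold. For $\Da u+Au\ni f$ with $A$ an $m$-accretive operator in any Banach space, and for solutions that satisfy natural analytic bounds allowing a singularity at $t=0$, the error is $O(\exp(-c\kappa^{-1/3}))$ uniformly in time, up to a starting error that vanishes with $t_*$. For $\Da y=-\lambda y^\gamma$ the computed solution has the exact decay rate $t_n^{-\alpha/\gamma}$, and the same bound holds for its \emph{relative} error at all times. Finally, the best rate attainable by any scheme with the same sign pattern is shown to have the form $\exp(-c\kappa^{-1/2})$.
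\end{abstract}

\section{Introduction}\label{sec:intro}

Time-fractional diffusion equations inherit much of the qualitative theory of parabolic equations: solutions can be compared, their differences contract in $L^1$ or $L^\infty$, and gradient flows dissipate an energy. These properties govern what happens as $t\to\infty$, so a method meant for long-time simulation should keep them whatever the step size. It should also have high order, because each step involves the whole history of the solution.

For integer-order equations these two demands are incompatible. We shall show that both can be met for fractional ordinary differential equations (F-ODEs) and time-fractional partial differential equations (F-PDEs).

\subsection{The classical order barrier}
Consider a Runge--Kutta or linear multistep method for $u'+Au=0$. Bolley and Crouzeix \cite{BC78} proved that if the method preserves positivity for every step size whenever the equation does, then its order is at most one. Spijker \cite{Spi83} obtained the same barrier for contractivity in general norms. Higher-order methods keep these properties only under a step restriction that depends on $A$, or after a nonlinear modification.

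\subsection{Monotone discretisations of the Caputo derivative}
Fix $\alpha\in(0,1)$ and set $\theta:=1/\Gamma(1-\alpha)\le1$ and $\nu(t):=\alpha\theta t^{-1-\alpha}$. We write the Caputo derivative as
\begin{equation}\label{caputo}
\Da u(t)=\theta t^{-\alpha}\bigl(u(t)-u(0)\bigr)+\int_0^t\nu(t-s)\bigl(u(t)-u(s)\bigr)\,ds .
\end{equation}
This form is valid if $u$ is continuous on $[0,t]$ and $C^1$ on $(0,t]$; it also holds, as an improper integral, if $u$ and $\Da u$ are continuous \cite{Vai16}. On a mesh $0=t_0<t_1<\cdots$, a discretisation
\begin{equation}\label{mono}
\D U^n=\sum_{i=0}^{n-1}p_{n,i}(U^n-U^i)
\end{equation}
will be called \emph{monotone} if $p_{n,i}\ge0$ and $p_{n,0}>0$. It has \emph{fading memory} if in addition $p_{n+1,i}\le p_{n,i}$ for $i<n$. The first condition gives comparison principles and contractivity, and the second gives an energy law.

The $\CM$-preserving schemes of Li and Wang \cite{LW21} have both properties. Their standard examples are the Gr\"unwald--Letnikov and L1 schemes, of orders $1$ and $2-\alpha$. Recent Gr\"onwall inequalities and long-time error bounds for monotone schemes \cite{FLLT24,LLZ26} are applied to methods of these orders, and the unconditionally structure-preserving method of \cite{HQT25} is also based on L1.

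The usual higher-order formulas can lose the signs in \eqref{mono}; see \cite[Remark 2.1]{WS22}. Some of them keep the signs on a restricted range of $\alpha$. There are second-order schemes that obey a maximum principle under step restrictions \cite{LTZ20,ZHAY23}, and an operator of order $3-\alpha$ that is inverse-monotone on suitable meshes \cite{Kop21}. The high-order methods of \cite{JLZ17,LM22} come with no discrete comparison principle. We know of no earlier construction, for any fixed $\alpha$, of monotone schemes of arbitrarily high order.

\subsection{Nonlinear F-ODEs and F-PDEs}
The basic model for long-time behaviour is
\begin{equation}\label{FODE}
\Da y=-\lambda y^\gamma\ \text{ for }t>0,\qquad y(0)=y_0>0,
\end{equation}
where $\lambda,\gamma>0$. Its solution is positive and nonincreasing, and decays as follows.

\begin{lemma}\label{lem:VZ}\cite[Theorem 7.1]{VZ15}
There are $C_1,C_2>0$ such that $C_1\le(1+t)^{\alpha/\gamma}y(t)\le C_2$ for $t\ge0$.
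\end{lemma}

Decay estimates for the time-fractional porous medium and $p$-Laplace equations reduce to this lemma \cite{VZ15,DVV19}. Wang and Stynes \cite{WS22} proved that $\CM$-preserving schemes, and the L1 scheme on general meshes, reproduce the rate $t^{-\alpha/\gamma}$. Their argument needs the signs in \eqref{mono}, and it leaves open the convergence of the computed solution to the exact one.

\subsection{Results and structure of the paper}
Section~\ref{sec:CM} recalls $\CM$-preserving schemes and the consequences of monotonicity. In Section~\ref{sec:inf} we construct a single $\CM$-preserving scheme that has order $p$ for every $p$ (Theorem~\ref{thm:inf}). Section~\ref{sec:geo} transfers it to geometric meshes, which resolve the initial singularity. There it converges root-exponentially for nonlinear problems in any Banach space (Theorem~\ref{thm:conv}), so that accuracy $\varepsilon$ up to time $T$ needs only $O(\log^3(1/\varepsilon)\log(T/\varepsilon))$ steps. Section~\ref{sec:FODE} proves the optimal decay rate for \eqref{FODE} and a relative error bound on the whole half-line. Section~\ref{sec:opt} determines the best possible accuracy, both for $\CM$-preserving schemes and for all monotone schemes. Applications to F-PDEs are given in Section~\ref{sec:app}.

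Several of our tools have precedents. The link between $\CM$-preserving schemes and Pick functions comes from \cite{LW21}. The truncated Laplace integral of Section~\ref{sec:inf} is the classical device in the Borel--Ritt theorem; see \cite{Bal00}. Positive measures that match many moments of a L\'evy measure are used for simulation in \cite{KOT14}. Section~\ref{sec:opt} is related to positive quadrature on equispaced nodes \cite{Wil70,Huy09} and to the impossibility theorem of \cite{PTK11}. Time regularity is obtained by the scaling trick of \cite{Ang90}.

\medskip
\noindent\emph{Notation.} The letters $c$ and $C$ denote positive constants that may depend on $\alpha$ and the data but not on $n$ or the mesh. Complex powers take their principal values. An operator $A$ in a Banach space $X$, possibly nonlinear and multivalued, is \emph{$m$-accretive} if $(I+rA)^{-1}$ is a nonexpansive map defined on all of $X$ for each $r>0$.

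\section{$\CM$-preserving schemes}\label{sec:CM}

On the uniform mesh $t_n=nh$, consider
\begin{equation}\label{conv}
\D_h^\alpha U^n=h^{-\alpha}\sum_{k=0}^n\omega_k(U^{n-k}-U^0),\qquad \omega_0\neq0 .
\end{equation}
Set $F_\omega(z)=\sum_{k\ge0}\omega_kz^k$ and $F_a(z)=\sum_{n\ge0}a_nz^n:=1/F_\omega(z)$. Following \cite{Lub86}, the scheme is \emph{consistent} if $h^\alpha F_a(e^{-h})\to1$ as $h\to0^+$, and has \emph{order $p$} if $h^\alpha F_a(e^{-h})=1+O(h^p)$. A consistent scheme is \emph{$\CM$-preserving} \cite{LW21} if $(a_n)$ is completely monotone. By Hausdorff's theorem this means that the $a_n$ are the moments of a positive measure on $[0,1]$.

Write $w_k:=-\omega_k$ for $k\ge1$. If the $w_k$ are positive and decreasing with sum $\omega_0$, then \eqref{conv} has the form \eqref{mono} with $p_{n,i}=h^{-\alpha}w_{n-i}$ for $i\ge1$ and $p_{n,0}=h^{-\alpha}\sum_{k\ge n}w_k$. It is then monotone with fading memory.

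The next two lemmas are standard; compare \cite{LW21,LZW22}. In both, $\D$ is a monotone scheme on an arbitrary mesh and $P_n:=\sum_{i<n}p_{n,i}$.

\begin{lemma}[Discrete comparison principle]\label{lem:comp}
Let $f$ be nondecreasing. If $u_0\le v_0$ and $\D u_j+f(u_j)\le\D v_j+f(v_j)$ for $1\le j\le n$, then $u_n\le v_n$.
\end{lemma}
\begin{proof}
Use induction and the fact that $x\mapsto P_jx+f(x)$ is strictly increasing.
\end{proof}

\begin{lemma}\label{lem:struct}
\textup{(i)} Let $A$ be $m$-accretive. Then $\D U^n+AU^n\ni f_n$ has a unique solution for each $U^0$, and two solutions satisfy $\|U^n-V^n\|\le\|U^0-V^0\|$. If the resolvents of $A$ preserve order, then $U^0\le V^0$ implies $U^n\le V^n$.

\textup{(ii)} Let $X$ be a Hilbert space, $E+\frac L2\|\cdot\|^2$ be convex, and $\D U^n+\partial E(U^n)\ni0$. If $\D$ has fading memory and $P_n\ge L$, then
\begin{equation}\label{energy}
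\mathcal E_n:=E(U^n)+\frac12\sum_{i<n}p_{n,i}\|U^n-U^i\|^2\quad\text{satisfies}\quad\mathcal E_n\le\mathcal E_{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
(i) The scheme says that $U^n=(I+P_n^{-1}A)^{-1}(P_n^{-1}f_n+\bar U)$, where $\bar U$ is a fixed convex combination of $U^0,\dots,U^{n-1}$. The claims follow by induction.

(ii) The convex functional $J_n(U):=E(U)+\frac12\sum_{i<n}p_{n,i}\|U-U^i\|^2$ is minimised by $U^n$. Hence $J_n(U^n)\le J_n(U^{n-1})\le J_{n-1}(U^{n-1})$.
\end{proof}

\section{A $\CM$-preserving scheme of infinite order}\label{sec:inf}

Define
\[
b_j:=\frac1{j!}\int_0^1x(x+1)\cdots(x+j-1)\,dx,\qquad
\psi(r):=\alpha\sum_{j=1}^\infty\frac{b_j}{j}\,\frac{r^{2j-1}}{(2j-1)!}\,.
\]
The $b_j$ are the Adams--Bashforth coefficients $\frac12,\frac5{12},\frac38,\dots$. Since $0<b_j\le\frac12$, one has $0\le\psi(r)\le\frac\alpha2\sinh r$ for $r\ge0$. Let $c_\alpha>0$ be given by
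\[
\cosh c_\alpha=1+2\pi\min\Bigl\{1,\frac{1-\alpha}{\alpha}\Bigr\},
\]
and for $s\in\mathbb C\setminus(-\infty,0]$ set
\begin{equation}\label{phi}
\Lambda(s):=\int_0^{c_\alpha}\psi(r)\,e^{-r/\sqrt s}\,dr,\qquad \varphi(s):=s^\alpha e^{\Lambda(s)}.
\end{equation}

\begin{theorem}\label{thm:inf}
For every $\alpha\in(0,1)$, the scheme \eqref{conv} with $F_\omega(z)=\varphi(1-z)$ is $\CM$-preserving. Its weights $w_k$ are positive and decreasing, with sum $\omega_0$. For $0<h<1$,
\begin{equation}\label{consist}
0\le\log\bigl(h^\alpha F_a(e^{-h})\bigr)\le\frac\alpha4\cdot\frac{\exp\bigl(-c_\alpha(h^{-1/2}-1)\bigr)}{h^{-1/2}-1}\,.
\end{equation}
In particular, the scheme has order $p$ for every $p$.
\end{theorem}

We first explain the idea. Complete monotonicity requires the argument of $\varphi$ on the upper side of the negative axis to lie in $[0,\pi]$. For the Gr\"unwald--Letnikov symbol $s^\alpha$ this argument is $\alpha\pi$, so there is room to perturb it in both directions. When $\alpha=1$ there is no such room. High order, on the other hand, constrains only the asymptotic expansion of $\Lambda$ at $s=0$, and on the slit plane that expansion can be realised by a function that is uniformly small.

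\begin{proof}
\textbf{Step 1: complete monotonicity.} On the slit plane $\Re s^{-1/2}>0$, so
\begin{equation}\label{small}
|\Lambda(s)|\le\frac\alpha2(\cosh c_\alpha-1)=\pi\min\{\alpha,1-\alpha\}.
\end{equation}
The function $\alpha\arg s+\Im\Lambda(s)$ is bounded and harmonic in the upper half-plane, and continuous up to $\mathbb R\setminus\{0\}$. It vanishes on $(0,\infty)$, and by \eqref{small} its values on $(-\infty,0)$ lie in $[0,\pi]$. By the maximum principle all its values lie in $[0,\pi]$. Thus $\Im\varphi(s)\ge0$ for $\Im s>0$.

Moreover $\varphi(s)/s^\alpha$ lies between two positive constants on $(0,\infty)$. Hence $\varphi$ is a complete Bernstein function and $1/\varphi$ is a Stieltjes function \cite[Theorems 6.2 and 7.3]{SSV12}: there are positive measures $\mu$ and $\tilde\mu$ such that
\[
\varphi(s)=\int_{(0,\infty)}\frac{s}{s+r}\,\mu(dr),\qquad\frac1{\varphi(s)}=\int_{[0,\infty)}\frac{\tilde\mu(dr)}{s+r}\,.
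\]
The constant and linear terms of the general representations vanish because $\varphi(s)$ is comparable to $s^\alpha$. Putting $s=1-z$ and expanding in powers of $z$ gives
\[
a_n=\int\frac{\tilde\mu(dr)}{(1+r)^{n+1}},\qquad w_k=\int\frac{r\,\mu(dr)}{(1+r)^{k+1}},\qquad\omega_0=\int\frac{\mu(dr)}{1+r}=\sum_{k\ge1}w_k .
\]
So $(a_n)$ is completely monotone and the $w_k$ have the stated properties.

\textbf{Step 2: accuracy.} For $|s|<1$ set $\Lambda_*(s):=\alpha\log\bigl(-s^{-1}\log(1-s)\bigr)$. Then
\[
\frac{s\Lambda_*'(s)}{\alpha}=\frac{-s}{(1-s)\log(1-s)}-1=\int_0^1(1-s)^{-x}dx-1=\sum_{j\ge1}b_js^j ,
\]
so $\Lambda_*(s)=\alpha\sum_{j\ge1}b_js^j/j$. If $\xi:=\Re s^{-1/2}>1$, termwise integration shows that $\Lambda_*(s)=\int_0^\infty\psi(r)e^{-r/\sqrt s}\,dr$. Since $\psi(r)\le\frac\alpha4e^r$, we get
\begin{equation}\label{tail}
|\Lambda_*(s)-\Lambda(s)|=\Bigl|\int_{c_\alpha}^\infty\psi(r)e^{-r/\sqrt s}\,dr\Bigr|\le\frac\alpha4\cdot\frac{e^{-c_\alpha(\xi-1)}}{\xi-1}\,.
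\end{equation}
For $s=1-e^{-h}$ one has $h^\alpha=s^\alpha e^{\Lambda_*(s)}$, so $\log(h^\alpha F_a(e^{-h}))=\Lambda_*(s)-\Lambda(s)\ge0$. As $s<h$, the bound \eqref{consist} follows from \eqref{tail}.
\end{proof}

\begin{remark}
The constants are moderate. For $\alpha=\frac12$ one has $c_\alpha\approx2.67$, and at $h=0.01$ the bound \eqref{consist} is below $10^{-12}$; the same quantity for the Gr\"unwald--Letnikov scheme is about $2.5\times10^{-3}$. The classical barrier reappears in the fact that $c_\alpha\to0$ as $\alpha\to1$. Every result of \cite{LW21,WS22} on general $\CM$-preserving schemes applies to the scheme of Theorem~\ref{thm:inf}.
\end{remark}

From now on $w_k$ denotes the weights of Theorem~\ref{thm:inf}. They form a positive quadrature rule for the singular kernel $\nu$, with error
\[
Q_h(G):=h^{-\alpha}\sum_{k=1}^\infty w_k\bigl(G(0)-G(kh)\bigr)-\int_0^\infty\nu(\sigma)\bigl(G(0)-G(\sigma)\bigr)\,d\sigma .
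\]

\begin{lemma}\label{lem:quad}
Let $X$ be a Banach space, $m\ge2$ and $G\in C^m([0,\infty);X)$. Assume that $G,\dots,G^{(m)}$ decay exponentially. Then, with $C$ depending only on $\alpha$,
\[
\|Q_h(G)\|\le C^m(2m)!\,h^{m-1-\alpha}\int_0^\infty\|G^{(m)}(\sigma)\|\,d\sigma .
\]
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. For $\Re z\ge0$ set
\[
R(z):=Q_1(e^{-z\,\cdot})=\varphi(1-e^{-z})-z^\alpha .
\]
The number $s=1-e^{-z}$ satisfies $\Re s\ge0$ and $|s|\le\min\{|z|,2\}$, so $\Re s^{-1/2}\ge(2|z|)^{-1/2}$. For $|z|\le\frac18$ we have $\varphi(s)=z^\alpha e^{\Lambda(s)-\Lambda_*(s)}$ and can apply \eqref{tail}. For $|z|>\frac18$ we use the bound on $\varphi(s)$ given by \eqref{small}. Together these give
\begin{equation}\label{Rz}
|R(z)|\le C|z|^\alpha\exp\bigl(-c_\alpha(2|z|)^{-1/2}\bigr)\quad\text{for }\Re z\ge0 .
\end{equation}

Set $\chi_x(\sigma):=(x-\sigma)_+^{m-1}/(m-1)!$ and $K(x):=Q_1(\chi_x)$. Taylor's formula gives $G=(-1)^m\int_0^\infty G^{(m)}(x)\chi_x\,dx$. As $|\chi_x(0)-\chi_x(\sigma)|\le C_m(1+x)^{m-1}\min\{\sigma,1\}$, Fubini's theorem yields
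\[
Q_1(G)=(-1)^m\int_0^\infty G^{(m)}(x)K(x)\,dx .
\]
The function $K$ is continuous, has polynomial growth and vanishes at $0$. Its Laplace transform is $z^{-m}R(z)$. By \eqref{Rz} the line of inversion can be moved to the imaginary axis, and so
\[
\sup|K|\le C\int_0^\infty\xi^{\alpha-m}e^{-c_\alpha/\sqrt{2\xi}}\,d\xi
=2C\Bigl(\frac2{c_\alpha^2}\Bigr)^{m-1-\alpha}\Gamma\bigl(2(m-1-\alpha)\bigr).
\]
This is at most $C^m(2m)!$ after enlarging $C$.
\end{proof}

Taking $G(\sigma)=u((t_n-\sigma)_+)-u(0)$ shows that the truncation error of \eqref{conv} is $O(h^p)$ for every $p$ if $u$ is smooth and all its derivatives vanish at $t=0$. Typical solutions behave like $u(0)+O(t^\alpha)$ instead. The usual starting corrections need not respect the signs in \eqref{mono}, so we change the mesh.

\section{The scheme on geometric meshes}\label{sec:geo}

\subsection{Construction}
The substitution $s=te^{-\sigma}$ in \eqref{caputo} gives $\Da u=t^{-\alpha}\Lc(u-u(0))$, where
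\[
\Lc z(t):=\theta z(t)+\int_0^\infty\nu(\sigma)g(\sigma)\bigl(z(t)-z(te^{-\sigma})\bigr)\,d\sigma,\qquad
g(\sigma):=e^{-\sigma}\Bigl(\frac{\sigma}{1-e^{-\sigma}}\Bigr)^{1+\alpha}.
\]
The function $g$ is positive on $[0,\infty)$. It is holomorphic for $|\Im\sigma|<2\pi$, and Cauchy's estimates give
\begin{equation}\label{gder}
|g^{(l)}(\sigma)|\le C\,l!\,e^{-\sigma/2}\quad\text{for }\sigma\ge0\text{ and }l\ge0 .
\end{equation}

Choose $t_*>0$ and $\kappa>0$, and set $\hat t_n:=t_*e^{n\kappa}$ for $n\in\mathbb Z$. Our mesh is $t_0=0$ and $t_n=\hat t_n$ for $n\ge1$. Applying the quadrature rule of Section~\ref{sec:inf} to $\Lc$ leads to
\[
\Lc_\kappa z_n:=\theta z_n+\sum_{k=1}^\infty W_k(z_n-z_{n-k}),\qquad W_k:=\kappa^{-\alpha}w_k\,g(k\kappa),
\]
and to the discretisation
\begin{equation}\label{scheme}
\D_\kappa^\alpha U^n:=t_n^{-\alpha}\Lc_\kappa(U-U^0)_n\ \text{ for }n\ge1,\qquad\text{where }U^i:=U^0\text{ for }i\le0 .
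\end{equation}

\begin{lemma}\label{lem:geo}
For all $t_*,\kappa>0$ the scheme \eqref{scheme} is monotone with fading memory, and $p_{n,0}\ge\theta t_n^{-\alpha}$.
\end{lemma}
\begin{proof}
One has $p_{n,0}=t_n^{-\alpha}(\theta+\sum_{k\ge n}W_k)$, which decreases with $n$. For $i\ge1$ and $k=n-i$,
\[
p_{n,i}=t_n^{-\alpha}W_k=(\kappa t_i)^{-\alpha}\,w_k\Bigl(\frac{k\kappa}{e^{k\kappa}-1}\Bigr)^{1+\alpha},
\]
which is positive and decreases with $k$.
\end{proof}

Thus Lemmas~\ref{lem:comp} and~\ref{lem:struct} apply to \eqref{scheme}. For $\beta>0$, powers are eigenfunctions of both operators: $\Lc t^\beta=\Phi(\beta)t^\beta$ and $\Lc_\kappa\hat t_n^\beta=\Phi_\kappa(\beta)\hat t_n^\beta$, where
\[
\Phi(\beta)=\frac{\Gamma(1+\beta)}{\Gamma(1+\beta-\alpha)},\qquad\Phi_\kappa(\beta)=\theta+\sum_{k\ge1}W_k(1-e^{-\beta k\kappa}).
\]
Lemma~\ref{lem:quad} with $m=2$ and $G(\sigma)=g(\sigma)(e^{-\beta\sigma}-1)$ gives
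\begin{equation}\label{Phik}
|\Phi_\kappa(\beta)-\Phi(\beta)|\le C_\beta\,\kappa^{1-\alpha}.
\end{equation}

\subsection{Convergence}
Let $A+LI$ be $m$-accretive in a Banach space $X$ for some $L\ge0$. Let $u\in C([0,T];X)$ satisfy
\begin{equation}\label{abs}
\Da u(t)+Au(t)\ni f(t)\ \text{ for }0<t\le T,\qquad u(0)=u_0 .
\end{equation}
If $L=0$ we allow $T=\infty$. The computed solution is defined by
\begin{equation}\label{absd}
\D_\kappa^\alpha U^n+AU^n\ni f(t_n)\ \text{ for }0<t_n\le T,\qquad U^0=u_0 ,
\end{equation}
so each step costs one resolvent of $A$, as in the backward Euler method. Regularity will be measured by the operator $t\partial_t$, which allows singular terms such as $t^\alpha$.

\begin{theorem}\label{thm:conv}
There are constants $\kappa_0\in(0,1]$ and $C_0$, depending only on $\alpha,L,T$, with the following property. If $L=0$, then $\kappa_0=1$ and $C_0$ depends only on $\alpha$. Let $\kappa\le\kappa_0$, $t_*<T$ and $\eta:=\sup_{t\le t_*}\|u(t)-u_0\|$. Then \eqref{absd} has a unique solution, and for all $t_n\le T$ the following hold.

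\textup{(i)} If $m\ge2$, $u\in C^m((0,T];X)$ and $\|(t\partial_t)^l(u-u_0)\|\le M$ on $(0,T]$ for $0\le l\le m$, then
\[
\|U^n-u(t_n)\|\le C_0\bigl(\eta+C_{\alpha,m}M\kappa^{m-1-\alpha}\bigr).
\]

\textup{(ii)} If, for some $B\ge1$,
\begin{equation}\label{analytic}
\|(t\partial_t)^l(u-u_0)\|\le MB^l\,l!\quad\text{on }(0,T]\text{ for all }l\ge0,
\end{equation}
then, with $c$ and $C$ depending only on $\alpha$ and $B$,
\[
\|U^n-u(t_n)\|\le C_0\bigl(\eta+CM\exp(-c\kappa^{-1/3})\bigr).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: truncation error.} Set $G_n(\sigma):=g(\sigma)\bigl(u(t_ne^{-\sigma})-u(t_n)\bigr)$, so $G_n(0)=0$. Then
\begin{equation}\label{trunc}
Q^n:=\Lc_\kappa\bigl(u(\hat t_\cdot)-u_0\bigr)_n-\Lc(u-u_0)(t_n)=Q_\kappa(G_n).
\end{equation}
In case (i), Leibniz's rule, \eqref{gder} and Lemma~\ref{lem:quad} give $\|Q^n\|\le C_{\alpha,m}M\kappa^{m-1-\alpha}$.

In case (ii), Leibniz's rule gives $\|G_n^{(m)}(\sigma)\|\le CM(2B)^mm!\,e^{-\sigma/2}$. Hence, for some $C_3=C_3(\alpha,B)$,
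\[
\|Q^n\|\le M\kappa^{-2}(C_3\kappa m^3)^m\quad\text{for every }m\ge2 .
\]
Choose $m=\max\{2,\lfloor(eC_3\kappa)^{-1/3}\rfloor\}$. The factor $\kappa^{-2}$ is absorbed by decreasing $c$, and we obtain
\begin{equation}\label{Qn}
\|Q^n\|\le CM\exp(-c\kappa^{-1/3}).
\end{equation}

\textbf{Step 2: a supersolution.} We construct $v_n\ge1$, $n\in\mathbb Z$, such that
\begin{equation}\label{super}
\Lc_\kappa v_n-Lt_n^\alpha v_n\ge\theta/2\quad\text{for }0<t_n\le T .
\end{equation}
If $L=0$, take $v_n=1$. If $L>0$, define $T_0$ by $LT_0^\alpha=\theta/2$ and choose $\beta$ with $\Phi(\beta)>2LT^\alpha$. By \eqref{Phik} there is $\kappa_0$ such that $\Phi_\kappa(\beta)\ge2LT^\alpha$ for $\kappa\le\kappa_0$. Take $v_n=1+(\hat t_n/T_0)^\beta$. Then
\[
\Lc_\kappa v_n\ge\theta+2LT^\alpha(t_n/T_0)^\beta ,
\]
and \eqref{super} follows on considering $t_n\le T_0$ and $t_n>T_0$ separately. In both cases $P:=\theta+\sum_kW_k>Lt_n^\alpha$.

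\textbf{Step 3: stability.} The map $(PI+t_n^\alpha A)^{-1}$ is defined on $X$ and has Lipschitz constant $(P-Lt_n^\alpha)^{-1}$. So \eqref{absd} is uniquely solvable. By \eqref{trunc},
\begin{align*}
(PI+t_n^\alpha A)U^n&\ni t_n^\alpha f(t_n)+\theta u_0+\textstyle\sum_kW_kU^{n-k},\\
(PI+t_n^\alpha A)u(t_n)&\ni t_n^\alpha f(t_n)+\theta u_0+\textstyle\sum_kW_ku(\hat t_{n-k})+Q^n .
\end{align*}
Thus $e_n:=\|U^n-u(\hat t_n)\|$ satisfies $e_n\le\eta$ for $n\le0$, and
\[
(P-Lt_n^\alpha)e_n\le\sum_kW_ke_{n-k}+\|Q^n\|\quad\text{for }n\ge1 .
\]
Since $W_k\ge0$, induction and \eqref{super} give $e_n\le\bigl(\eta+2\theta^{-1}\sup_j\|Q^j\|\bigr)v_n$. Step~1 completes the proof.
\end{proof}

\begin{remark}
The operator $A$ enters the constants only through $L$ and the regularity of $u$. Suppose that \eqref{analytic} holds and $\eta\le Ct_*^\delta$ for some $\delta>0$. Then the choices $t_*=\varepsilon^{1/\delta}$ and $\kappa=c\log^{-3}(1/\varepsilon)$ give error $O(\varepsilon)$ and reach time $T\ge1$ in $O(\log^3(1/\varepsilon)\log(T/\varepsilon))$ steps.
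\end{remark}

\section{Optimal decay rate and long-time accuracy for F-ODEs}\label{sec:FODE}

We now solve \eqref{FODE} by
\begin{equation}\label{FODEd}
\D_\kappa^\alpha y_n=-\lambda y_n^\gamma\quad\text{for }n\ge1 .
\end{equation}
Since $x\mapsto P_nx+\lambda x^\gamma$ maps $(0,\infty)$ increasingly onto itself, this has a unique positive solution. Throughout the section, $\beta:=\alpha/\gamma$.

\begin{theorem}\label{thm:decay}
For all $t_*,\kappa>0$ the solution of \eqref{FODEd} is nonincreasing, and for $n\ge1$
\begin{equation}\label{twosided}
\frac{\theta}{t_n^\alpha}\le\frac{\lambda y_n^\gamma}{y_0-y_n}\le\frac{\Phi_\kappa(\alpha)}{t_n^\alpha-t_*^\alpha}\,.
\end{equation}
In particular, if $t_*,\kappa\le1$, then $c\le(1+t_n)^{\alpha/\gamma}y_n\le C$ for all $n$.
\end{theorem}
\begin{proof}
Clearly $y_1<y_0$. If $y_0\ge\dots\ge y_n$, then fading memory gives
\[
\sum_{i\le n}p_{n+1,i}(y_n-y_i)+\lambda y_n^\gamma\ge\sum_{i<n}p_{n,i}(y_n-y_i)+\lambda y_n^\gamma=0 ,
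\]
so $y_{n+1}\le y_n$. Consequently $\lambda y_n^\gamma=\sum_ip_{n,i}(y_i-y_n)\ge p_{n,0}(y_0-y_n)$, and Lemma~\ref{lem:geo} gives the lower bound.

For the upper bound set $z_j:=(\hat t_j^\alpha-t_*^\alpha)_+$. Then $\Lc_\kappa z_j\le\Lc_\kappa\hat t_j^\alpha$, so $\D_\kappa^\alpha z_j\le\Phi_\kappa(\alpha)$. Also $\D_\kappa^\alpha(y_0-y_j)=\lambda y_j^\gamma\ge\lambda y_n^\gamma$ for $1\le j\le n$. Lemma~\ref{lem:comp} yields $y_0-y_n\ge\lambda y_n^\gamma z_n/\Phi_\kappa(\alpha)$.

The last assertion follows from \eqref{twosided} and \eqref{Phik}. For its lower bound, treat $y_n\ge y_0/2$ and $y_n<y_0/2$ separately; for its upper bound, treat $t_n\le2$ and $t_n>2$ separately.
\end{proof}

An absolute error bound says little once the solution has decayed below it. The next result bounds the relative error, and it requires no regularity hypothesis.

\begin{theorem}\label{thm:rel}
Let $t_*,\kappa\le1$. The solutions of \eqref{FODE} and \eqref{FODEd} satisfy
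\[
\sup_{n\ge1}\frac{|y_n-y(t_n)|}{y(t_n)}\le C\bigl(t_*^\alpha+\exp(-c\kappa^{-1/3})\bigr),
\]
where $c$ and $C$ depend only on $\alpha,\lambda,\gamma,y_0$.
\end{theorem}
\begin{proof}
\textbf{Step 1: a linear estimate.} Let $q\ge0$, with $q(t)\ge q_0t^\beta$ for $t\ge1$ and some $q_0>0$. We claim that
\begin{equation}\label{lin}
|\Lc z+qz|\le1\ \text{ and }\ z(0)=0\quad\text{imply}\quad|z(t)|\le C(1+t)^{-\beta}.
\end{equation}
We also claim the same for $\Lc_\kappa$ at the mesh points, if $|z_n|\le1$ for $n\le0$.

Both operators are positive at a point where their argument has a positive maximum over its past, so supersolutions bound $|z|$. The constant $1/\theta$ is a supersolution, whence $|z|\le1/\theta$. Next let $v(t):=(1+t/T_1)^{-\beta}$ with $T_1\ge1$. Since $0<v\le1$ and $|tv'|\le\beta$,
\[
v(te^{-\sigma})-v(t)\le\min\{1,\beta\sigma\}\le2(1-e^{-\beta\sigma}).
\]
Hence $\Lc v\ge-2\Phi(\beta)$ and $\Lc_\kappa v\ge-2\Phi_\kappa(\beta)$. For $t\ge T_1$ one has $qv\ge q_0(T_1/2)^\beta$. By \eqref{Phik} we can fix $T_1$, independently of $\kappa$, so that $\Lc v+qv\ge1$ and $\Lc_\kappa v+qv\ge1$ for $t\ge T_1$. The function $2^\beta v/\theta$ then bounds $|z|$ for $t\le T_1$ and is a supersolution for $t\ge T_1$. This proves both claims.

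\textbf{Step 2: regularity of $y$.} Let $Y$ and $Z$ be the spaces of continuous complex functions on $[0,\infty)$ with finite norms $\sup|z|/y$ and $\sup|f|/y^\gamma$ respectively. For $f\in Z$ let $z=\mathcal Kf$ solve
\[
\Da z+\gamma\lambda y^{\gamma-1}z=f,\qquad z(0)=0 .
\]
Multiply this equation by $t^\alpha$. By Lemma~\ref{lem:VZ}, $t^\alpha y^\gamma$ is bounded and $q=\gamma\lambda t^\alpha y^{\gamma-1}$ is admissible in Step~1. So $\mathcal K:Z\to Y$ is bounded by \eqref{lin}. The map
\[
(\varrho,z)\mapsto\lambda\mathcal K\bigl[y^\gamma+\gamma y^{\gamma-1}z-e^{\alpha\varrho}(y+z)^\gamma\bigr]
\]
is holomorphic from $\mathbb C\times\{\|z\|_Y<1\}$ to $Y$. Both it and its $z$-derivative vanish at $(0,0)$. The implicit function theorem gives $B\ge1$ and a holomorphic family of fixed points $z_\varrho$, with $\|z_\varrho\|_Y<1$ for $|\varrho|\le1/B$.

For real $\varrho$, the function $y+z_\varrho$ is a positive solution of \eqref{FODE} with $\lambda$ replaced by $\lambda e^{\alpha\varrho}$. By uniqueness it equals $y(e^\varrho t)$. Cauchy's estimates now give $|(t\partial_t)^ly|\le B^l\,l!\,y$ for $l\ge1$. Thus \eqref{analytic} holds with $M=y_0$ and $T=\infty$, and therefore so does \eqref{Qn}.

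\textbf{Step 3: the error.} Set $e_n:=y_n-y(\hat t_n)$. For $n\le0$ we have $|e_n|\le y_0-y(t_*)\le Ct_*^\alpha$. For $n\ge1$, \eqref{trunc} gives
\[
\Lc_\kappa e_n+q_ne_n=-Q^n,\qquad q_n=\gamma\lambda t_n^\alpha\xi_n^{\gamma-1},
\]
with $\xi_n$ between $y_n$ and $y(t_n)$. Lemma~\ref{lem:VZ} and Theorem~\ref{thm:decay} show that $q_n\ge ct_n^\beta$ for $t_n\ge1$. By Step~1,
\[
|e_n|\le C\bigl(t_*^\alpha+\sup_j|Q^j|\bigr)(1+t_n)^{-\beta}.
\]
The result follows from \eqref{Qn} and Lemma~\ref{lem:VZ}.
\end{proof}

\section{Optimal convergence rates}\label{sec:opt}

Although there is no order barrier, monotonicity does limit accuracy. We now determine this limit.

\subsection{$\CM$-preserving schemes}
The rate in Theorem~\ref{thm:inf} is optimal apart from the value of $c_\alpha$.

\begin{theorem}\label{thm:CMopt}
No $\CM$-preserving scheme satisfies $h^\alpha F_a(e^{-h})=1+O(\exp(-Ch^{-1/2}))$ as $h\to0^+$ for every $C>0$.
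\end{theorem}
\begin{proof}
Suppose that one does. By Hausdorff's theorem, $F_a(1-s)=\int_{[0,1]}(1-x+xs)^{-1}\mu(dx)$ for a positive measure $\mu\ne0$. This function maps the slit plane into itself, so
\[
\tilde\Lambda(s):=-\log F_a(1-s)-\alpha\log s
\]
is holomorphic there with $|\Im\tilde\Lambda|\le2\pi$. For $s=1-e^{-h}$ one has $\Lambda_*(s)-\tilde\Lambda(s)=\log(h^\alpha F_a(e^{-h}))$. Hence
\[
\Psi(\zeta):=\exp\bigl(i\tilde\Lambda(\zeta^{-2})\bigr)-\exp\bigl(i\Lambda_*(\zeta^{-2})\bigr)
\]
is bounded and holomorphic for $\Re\zeta\ge2$, and decays faster than every exponential along the real axis.

Apply the Phragm\'en--Lindel\"of theorem to $e^{C\zeta}\Psi(\zeta)$, first in the two quadrants and then in the half-plane. This gives $|\Psi(\zeta)|\le e^{-C(\Re\zeta-2)}\sup|\Psi|$ for every $C$, so $\Psi\equiv0$. Thus $\tilde\Lambda=\Lambda_*$ on $(0,1)$, that is, $F_a(e^{-h})=h^{-\alpha}$ for all $h>0$. Letting $h\to\infty$ gives $a_0=0$, which is impossible.
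\end{proof}

\subsection{General monotone schemes}
Fix a mesh point $t_n$. Let $\mathcal A$ be the set of functions that are holomorphic and bounded by $1$ in the disc $|t-t_n|<2t_n$, and real on the real axis. These functions satisfy \eqref{analytic} on $(0,t_n]$ with $M=B=2$.

\begin{theorem}\label{thm:lower}
Let $\D$ be any monotone scheme on any mesh. For $y\in\mathcal A$, let $U^j$ solve $\D U^j=\Da y(t_j)$ with $U^0=y(0)$. Then, with $C$ depending only on $\alpha$,
\[
\mathsf E:=\sup_{y\in\mathcal A}\,\max_{j\le n}|U^j-y(t_j)|\ge\exp(-C\tau^{-1/2}),\qquad\text{where }\tau:=\frac{t_n-t_{n-1}}{t_n}\,.
\]
\end{theorem}
\begin{proof}
Rescale so that $t_n=1$. For every $y\in\mathcal A$,
\begin{equation}\label{low1}
\D y(t_n)-\Da y(1)=\D(y-U)^n\le2P_n\mathsf E .
\end{equation}
The choice $y=(t-1)/2$ gives $P_n\tau/2-1\le2P_n\mathsf E$. So either $\mathsf E\ge\tau/8$, and we are done, or $P_n\le4/\tau$.

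In the latter case write $r=1-t$, let $N\ge2$, and take
\[
y=-r(r-\tau)(1-r)S(r),\qquad S(r):=\Bigl(\frac{\sin(N\sqrt r)}{N\sqrt r}\Bigr)^4 .
\]
This function is entire, and $|y|\le18e^{6N}$ for $|r|\le2$. It vanishes at $t_n$ and is nonpositive at all earlier mesh points, so $\D y(t_n)\ge0$. On the other hand $S\le\min\{1,N^{-4}r^{-2}\}$ for $r>0$, and $S\ge c$ on $(0,N^{-2})$. Therefore
\[
\Da y(1)=\alpha\theta\int_0^1r^{-\alpha}(r-\tau)(1-r)S(r)\,dr\le CN^{2\alpha-4}-c\tau N^{2\alpha-2}.
\]
With $N=C_4\tau^{-1/2}$ and $C_4$ large enough, the right-hand side is at most $-c\tau^{2-\alpha}$. Applying \eqref{low1} to $y/(18e^{6N})$ gives $\mathsf E\ge c\tau^{3-\alpha}e^{-6N}$, which implies the result.
\end{proof}

On our geometric mesh $\tau=1-e^{-\kappa}$ for $n\ge2$, so the lower bound is $\exp(-C\kappa^{-1/2})$ however small $t_*$ is. This rate is attained.

\begin{theorem}\label{thm:upper}
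Let $B\ge1$ and $\kappa\le1/(8B)$. There are summable weights $\tilde W_k\ge0$, depending only on $\alpha,B,\kappa$, with the following property. If $L=0$ and \eqref{analytic} holds, then the monotone scheme \eqref{absd} with $\tilde W_k$ in place of $W_k$ satisfies
\[
\|U^n-u(t_n)\|\le\eta+CM\exp(-c\kappa^{-1/2})\quad\text{for all }t_n\le T,
\]
where $c$ and $C$ depend only on $\alpha$ and $B$.
\end{theorem}
\begin{proof}
Divide $(0,\infty)$ into blocks $J=(\sigma_J,\sigma_J+\ell]$, where $\ell\in[1/(8B),1/(4B)]$ is a multiple of $\kappa$. We use the weighted Markov inequality
\[
\int_J\sigma^{-\alpha}|q'|\,d\sigma\le Cp^2\ell^{-1}\int_J\sigma^{-\alpha}|q|\,d\sigma
\]
for polynomials $q$ of degree at most $p$. It holds for every doubling weight \cite{MT00}. The constant is uniform in $J$, because $\sigma^{-\alpha}$ varies by at most a factor $2$ on each block after the first.

Suppose that $q\ge0$ at the nodes $k\kappa\in J$. On the cell to the left of $k\kappa$, its negative part satisfies $q_-(\sigma)\le\int_\sigma^{k\kappa}|q'|$. Also $\int_{x_0}^x\sigma^{-\alpha}d\sigma\le(x-x_0)x^{-\alpha}/(1-\alpha)$ for $0\le x_0<x$. Hence
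\[
\int_J\sigma^{-\alpha}q_-\le\frac{\kappa}{1-\alpha}\int_J\sigma^{-\alpha}|q'|\le\frac12\int_J\sigma^{-\alpha}|q|
\]
if $p=\lfloor c\kappa^{-1/2}\rfloor$ with $c$ small. It follows that $\int_J\sigma^{-\alpha}q\ge0$. By Farkas' lemma there are $\rho_k\ge0$ such that $\sum_{k\kappa\in J}\rho_kq(k\kappa)=\int_J\sigma^{-\alpha}q$ for all polynomials $q$ of degree at most $p$. Set $\tilde W_k:=\alpha\theta\rho_kg(k\kappa)/(k\kappa)$.

The truncation error is now $Q^n=\alpha\theta\bigl(\sum_k\rho_kH(k\kappa)-\int_0^\infty\sigma^{-\alpha}H\bigr)$, where
\[
H(\sigma):=g(\sigma)\,\frac{u(t_n)-u(t_ne^{-\sigma})}{\sigma}=g(\sigma)\int_0^1(t\partial_tu)(t_ne^{-x\sigma})\,dx .
\]
By \eqref{gder} and \eqref{analytic}, $\|H^{(l)}(\sigma)\|\le CM(2B)^l\,l!\,e^{-\sigma/2}$. So on $J$ the function $H$ differs from its Taylor polynomial of degree $p$ by at most $CM2^{-p}e^{-\sigma_J/2}$. Summing over the blocks gives $\|Q^n\|\le CM2^{-p}$. For $L=0$, Steps~2 and~3 in the proof of Theorem~\ref{thm:conv} use only that the weights are nonnegative and summable, so they complete the proof.
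\end{proof}

\section{Applications to F-PDEs}\label{sec:app}

\subsection{Degenerate subdiffusion equations}
Consider $\Da u+\mathcal N[u]=0$ in a bounded domain $\Omega$ with zero boundary values. As in \cite[Section 5]{WS22}, assume that the computed solutions $U^n\in L^q(\Omega)$ are nonnegative and satisfy the structural condition
\begin{equation}\label{structural}
\|U^n\|_{L^q}^{q-1+\gamma}\le C_q\int_\Omega(U^n)^{q-1}\mathcal N[U^n]\,dx
\end{equation}
for some $q>1$ and $\gamma>0$. Examples from \cite{VZ15,DVV19} include the porous medium and $p$-Laplace operators.

\begin{theorem}
Let $t_*,\kappa\le1$. If $\D_\kappa^\alpha U^n+\mathcal N[U^n]=0$ and \eqref{structural} holds for $n\ge1$, then $\|U^n\|_{L^q}\le C(1+t_n)^{-\alpha/\gamma}$.
\end{theorem}
\begin{proof}
Set $V_n:=\|U^n\|_{L^q}$. As in \cite[Lemma 5.1]{WS22}, H\"older's inequality and $p_{n,i}\ge0$ give
\[
V_n^{q-1}\,\D_\kappa^\alpha V_n\le\int_\Omega(U^n)^{q-1}\,\D_\kappa^\alpha U^n\,dx\le-V_n^{q-1+\gamma}/C_q .
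\]
So $\D_\kappa^\alpha V_n\le-V_n^\gamma/C_q$, and this is trivially true if $V_n=0$. Now apply Lemma~\ref{lem:comp} and Theorem~\ref{thm:decay}.
\end{proof}

\subsection{The time-fractional Allen--Cahn equation}
On the torus $\mathbb T^d$, consider
\[
\Da u=\epsilon^2\Delta u+u-u^3,\qquad E(u):=\int_{\mathbb T^d}\Bigl(\frac{\epsilon^2}2|\nabla u|^2+\frac14(u^2-1)^2\Bigr)dx ,
\]
with $u_0\in C^2(\mathbb T^d)$ and $|u_0|\le1$. The solution is global and satisfies $|u|\le1$; see for example \cite{DYZ20}. Take $X=C(\mathbb T^d)$ and $Au=-\epsilon^2\Delta u+u^3-u$, so that $A+I$ is $m$-accretive.

\begin{theorem}
Let $t_*<T<\infty$ and $\kappa\le\kappa_0(\alpha,T)$. For $t_n\le T$, the solution of \eqref{absd} with $f=0$ satisfies $|U^n|\le1$, the energy law \eqref{energy}, and
\[
\|U^n-u(t_n)\|_{L^\infty}\le C\bigl(t_*^\alpha+\exp(-c\kappa^{-1/3})\bigr).
\]
\end{theorem}
\begin{proof}
Step~2 in the proof of Theorem~\ref{thm:conv} gives $P_n>1$. Then $(P_nI+A)^{-1}$ preserves order, and $A(\pm1)=0$, so $|U^n|\le1$ by induction. The energy law follows from Lemmas~\ref{lem:struct} and~\ref{lem:geo}.

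For the error bound, write
\[
u(t)=S_0(t)u_0+\int_0^tS_1(t-s)(u-u^3)(s)\,ds .
\]
The linear solution operators $S_0$ and $S_1$ are holomorphic in a sector around $(0,\infty)$, where $\|S_0(t)\|+|t|^{1-\alpha}\|S_1(t)\|\le C$; see \cite{Jin21}. Since $S_0(t)u_0-u_0=\int_0^tS_1(s)\epsilon^2\Delta u_0\,ds$, we get $\eta\le Ct_*^\alpha$.

The function $u(e^\varrho t)$ satisfies the same integral equation with $S_0(e^\varrho t)$ and $e^\varrho S_1(e^\varrho t)$ in place of $S_0(t)$ and $S_1(t)$. That equation depends holomorphically on small $\varrho\in\mathbb C$ and on the unknown in the complexification of $C([0,T];X)$. Its linearisation is the identity minus a weakly singular Volterra operator, and so is invertible. The implicit function theorem and Cauchy's estimates give \eqref{analytic}, as in the proof of Theorem~\ref{thm:rel}. Theorem~\ref{thm:conv}(ii) now applies.
\end{proof}

\emph{Conclusion.}
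For every $\alpha\in(0,1)$, unconditional comparison principles and contractivity are compatible with arbitrarily high order, and the sharp limit on accuracy is root-exponential. Two questions remain open. The explicit scheme \eqref{scheme} has fading memory, but its error bound has exponent $1/3$; we have not shown that the optimal exponent $1/2$ of Theorem~\ref{thm:upper} can be combined with fading memory. Also, for the degenerate equations of Section~7.1 we have proved decay but not high-order convergence, because we have not established the time regularity required by Theorem~\ref{thm:conv}.

\begin{thebibliography}{ZHAY23}
\small
\bibitem[Ang90]{Ang90} S. B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 1990.
\bibitem[Bal00]{Bal00} W. Balser. \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}. Springer, 2000.
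\bibitem[BC78]{BC78} C. Bolley and M. Crouzeix. Conservation de la positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution paraboliques. \emph{RAIRO Anal. Num\'er.} 12, 1978.
\bibitem[DVV19]{DVV19} S. Dipierro, E. Valdinoci and V. Vespri. Decay estimates for evolutionary equations with fractional time-diffusion. \emph{J. Evol. Equ.} 19, 2019.
\bibitem[DYZ20]{DYZ20} Q. Du, J. Yang and Z. Zhou. Time-fractional Allen--Cahn equations: analysis and numerical methods. \emph{J. Sci. Comput.} 85, 2020.
\bibitem[FLLT24]{FLLT24} Y. Feng, L. Li, J.-G. Liu and T. Tang. Some Gr\"onwall inequalities for a class of discretizations of time fractional equations on nonuniform meshes. arXiv:2401.02050, 2024.
\bibitem[HQT25]{HQT25} D. Hou, Z. Qiao and T. Tang. A linear unconditionally structure-preserving L1 scheme for the time-fractional Allen--Cahn equation. arXiv:2510.16496, 2025.
\bibitem[Huy09]{Huy09} D. Huybrechs. Stable high-order quadrature rules with equidistant points. \emph{J. Comput. Appl. Math.} 231, 2009.
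\bibitem[Jin21]{Jin21} B. Jin. \emph{Fractional Differential Equations: An Approach via Fractional Derivatives}. Springer, 2021.
\bibitem[JLZ17]{JLZ17} B. Jin, B. Li and Z. Zhou. Correction of high-order BDF convolution quadrature for fractional evolution equations. \emph{SIAM J. Sci. Comput.} 39, 2017.
\bibitem[Kop21]{Kop21} N. Kopteva. Error analysis of an L2-type method on graded meshes for a fractional-order parabolic problem. \emph{Math. Comp.} 90, 2021.
\bibitem[KOT14]{KOT14} A. Kohatsu-Higa, S. Ortiz-Latorre and P. Tankov. Optimal simulation schemes for L\'evy driven stochastic differential equations. \emph{Math. Comp.} 83, 2014.
\bibitem[LLZ26]{LLZ26} L. Li, Y. Liu and J. Zhang. A discrete fractional Gr\"onwall inequality for dissipative systems via resolvent kernel estimate. arXiv:2610.34827, 2026.
\bibitem[LM22]{LM22} B. Li and S. Ma. Exponential convolution quadrature for nonlinear subdiffusion equations with nonsmooth initial data. \emph{SIAM J. Numer. Anal.} 60, 2022.
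\bibitem[LTZ20]{LTZ20} H.-L. Liao, T. Tang and T. Zhou. A second-order and nonuniform time-stepping maximum-principle preserving scheme for time-fractional Allen--Cahn equations. \emph{J. Comput. Phys.} 414, 2020.
\bibitem[Lub86]{Lub86} C. Lubich. Discretized fractional calculus. \emph{SIAM J. Math. Anal.} 17, 1986.
\bibitem[LW21]{LW21} L. Li and D. Wang. Complete monotonicity-preserving numerical methods for time fractional ODEs. \emph{Commun. Math. Sci.} 19, 2021.
\bibitem[LZW22]{LZW22} H.-L. Liao, X. Zhu and J. Wang. The variable-step L1 scheme preserving a compatible energy law for time-fractional Allen--Cahn equation. \emph{Numer. Math. Theory Methods Appl.} 15, 2022.
\bibitem[MT00]{MT00} G. Mastroianni and V. Totik. Weighted polynomial inequalities with doubling and $A_\infty$ weights. \emph{Constr. Approx.} 16, 2000.
\bibitem[PTK11]{PTK11} R. B. Platte, L. N. Trefethen and A. B. J. Kuijlaars. Impossibility of fast stable approximation of analytic functions from equispaced samples. \emph{SIAM Rev.} 53, 2011.
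\bibitem[Spi83]{Spi83} M. N. Spijker. Contractivity in the numerical solution of initial value problems. \emph{Numer. Math.} 42, 1983.
\bibitem[SSV12]{SSV12} R. L. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein Functions}. De Gruyter, 2nd edition, 2012.
\bibitem[Vai16]{Vai16} G. Vainikko. Which functions are fractionally differentiable? \emph{Z. Anal. Anwend.} 35, 2016.
\bibitem[VZ15]{VZ15} V. Vergara and R. Zacher. Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. \emph{SIAM J. Math. Anal.} 47, 2015.
\bibitem[Wil70]{Wil70} M. W. Wilson. Necessary and sufficient conditions for equidistant quadrature formula. \emph{SIAM J. Numer. Anal.} 7, 1970.
\bibitem[WS22]{WS22} D. Wang and M. Stynes. Optimal long-time decay rate of solutions of complete monotonicity-preserving schemes for nonlinear time-fractional evolutionary equations. arXiv:2204.04673, 2022.
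\bibitem[ZHAY23]{ZHAY23} G. Zhang, C. Huang, A. A. Alikhanov and B. Yin. A high-order discrete energy decay and maximum-principle preserving scheme for time fractional Allen--Cahn equation. \emph{J. Sci. Comput.} 96, 2023.
\end{thebibliography}

\end{document}
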